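\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Signed quivers and parity]{Tame signed quivers, parity,\\ and affine root systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmelkin's theorem says that for six series of tame signed quivers the dimensions
of the indecomposable symmetric representations are the positive roots of an
affine root system, with one representation for each real root. We give a short
proof, valid for every orientation. All real roots are handled at once by
reducing the Tits form modulo~$2$.
\end{abstract}
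\maketitle

\section{Introduction.}

Let $S$ be a finite quiver without loops, with vertex set $S_0$ and arrow set
$S_1$; an arrow $\varphi$ goes from $t\varphi$ to $h\varphi$. Representations are
finite-dimensional over an algebraically closed field ${\bf k}$ of characteristic
not $2$. The {\it Tits form} on ${\bf Z}^{S_0}$ is
\begin{equation}\label{tits}
q(\alpha)=\sum_{i\in S_0}\alpha_i^2-\sum_{\varphi\in S_1}\alpha_{t\varphi}\alpha_{h\varphi}.
\end{equation}
It takes the value $1$ on the real roots of the underlying graph. From
representation theory we shall need three classical facts. The first is the
Krull--Schmidt theorem. The second is Fitting's lemma: the non-invertible
endomorphisms of an indecomposable representation are nilpotent and form an
ideal. The third is Kac's theorem \cite{kac1,kac2}: an indecomposable
representation of dimension $\alpha$ exists if and only if $\alpha$ is a positive
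root, and it is unique up to isomorphism when $\alpha$ is real.

Derksen and Weyman \cite{dw} studied orthogonal and symplectic representations of
a quiver with an involution reversing the arrows. Shmelkin \cite{sh} allowed both
kinds of forms to occur in one representation, and recorded the choice in a
{\it signed quiver}. His main result \cite[Theorem~8.11]{sh}, restated below as
Theorem~\ref{main}, is an analogue of Kac's theorem for the tame signed quivers
$D_n^{(2)},C_n^{(1)},A_{2n}^{(2)},Z_n,B_n^{(1)},A_{2n-1}^{(2)}$. (We refer to
the arXiv text of \cite{sh}, where our assumptions on ${\bf k}$ are implicit.)
His proof, the only one we know of, also starts from the three facts above. It
then goes through the six series, writes down matrices for the indecomposable
representations of symmetric dimension, and decides whether the equations for a
compatible form have a solution. For the last two series the calculation is
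displayed for one orientation of the end arrows and one sample family of real
roots.

We show that neither the lists of representations nor the matrix equations are
needed. For a symmetric real root, the equality $q(\alpha)=1$ read modulo $2$
produces a fixed vertex of odd dimension. An alternating form at that vertex is
degenerate, and this forces the required form to exist (\ref{parity}). For an
imaginary root the theorem asks for just one representation. Except for the odd
multiples of the null root of $D_n^{(2)}$, we take $W\oplus W^*$ with $W$ visibly
not isomorphic to $W^*$, so that the signs play no role (\ref{imaginary}). This
also covers a case missed by the argument in \cite{sh}; see Remark~\ref{gap}.

The remaining ingredients are known, and we include short proofs of them. The
statements \ref{hyperbolic}, \ref{isometry} and \ref{structure} are in
\cite{dw,sh} and belong to the general theory of
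Quebbemann--Scharlau--Schulte \cite{qss} and Sergeichuk \cite{se}; for the square
root argument see also \cite{mwz}. Splitting a form on a self-dual indecomposable
into its symmetric and skew parts comes from the same theory. That a dimension
vector can force self-duality is used for posets in \cite[Lemma~3.15]{hlw}, and
excluding a skew form by odd dimension is familiar from group representations.
Lemma~\ref{folding} and its proof follow Hubery \cite[Proposition~4]{hu} and
\cite[6.8, 6.9]{sh}. Our contribution is the use of $q$ modulo $2$, and the
choice of representations for the imaginary roots.

\section{Signed quivers and symmetric representations.}

We need only signed quivers without signed arrows. Such a $Q^{\sigma}$ is a quiver
in which some vertices $i$ carry a sign $\sigma(i)=\pm1$, and some of the unsigned
vertices are grouped into pairs of {\it twins} $i,i^*$. Put $i^*=i$ if $i$ is
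signed. Adjoin a new vertex $i^*$ for every unsigned $i$ without a twin, and a new
arrow $\varphi^*:(h\varphi)^*\to(t\varphi)^*$ for every arrow $\varphi$. The result
is the {\it symmetric quiver} $\widetilde{Q}$, with an involution $*$ on vertices
and arrows. Let $\Gamma$ be its underlying graph. We assume throughout that no
arrow has both ends in one $*$-orbit or both ends signed. In particular
$\varphi^*\neq\varphi$ for all $\varphi$.

Put $e_i=-1$ if $i$ has the sign $-$, and $e_i=1$ for all other vertices. Let $\pi$
be the involution of ${\bf Z}^{\widetilde{Q}_0}$ induced by $*$. A vector $\alpha$
is {\it sign-matched} if $\pi\alpha=\alpha$ and $\alpha_i$ is even whenever
$e_i=-1$. These vectors form a lattice $L$. We set
$$
\overline{\alpha}=\alpha\ \text{ if }\alpha\in L,\qquad
\overline{\alpha}=\alpha+\pi\alpha\ \text{ otherwise};
$$
thus $\overline{\alpha}\in L$ always.

The {\it dual} of a representation $V$ of $\widetilde{Q}$ is given by
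$V^*(i)=V(i^*)^*$ and $V^*(\varphi)=e_{h\varphi}V(\varphi^*)^*$. It has dimension
$\pi\dim V$, and it is indecomposable if $V$ is. We write $\varphi x$ for
$V(\varphi)x$. A homomorphism $J:V\to V^*$ amounts to a family of bilinear
pairings $b(x,y)=J(x)(y)$ between $V(i)$ and $V(i^*)$ such that
\begin{equation}\label{form}
b(\varphi x,y)=e_{h\varphi}\,b(x,\varphi^*y),\qquad
x\in V(t\varphi),\ y\in V((h\varphi)^*).
\end{equation}
We call $b$ a {\it form} on $V$. It is {\it non-degenerate} if $J$ is injective,
or equivalently bijective. Define $b^{\top}(x,y)=e_i\,b(y,x)$ for $x\in V(i)$,
$y\in V(i^*)$. Then $b^{\top\top}=b$, and $b^{\top}$ is again a form, since
(\ref{form}) for $\varphi^*$ gives
$$
b^{\top}(\varphi x,y)=e_{h\varphi}\,b(y,\varphi x)
=e_{h\varphi}e_{t\varphi}\,b(\varphi^*y,x)=e_{h\varphi}\,b^{\top}(x,\varphi^*y).
$$
In this notation \cite[Definitions 3.5, 3.7, 4.1]{sh} read as follows.

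\begin{definition}
A {\it signed form} on $V$ is a non-degenerate form $b$ with $b^{\top}=b$. A
{\it symmetric representation} is a representation with a signed form. A non-zero
one is {\it indecomposable symmetric} if it is not isomorphic to a direct sum of
two non-zero symmetric representations.
\end{definition}

A symmetric representation is isomorphic to its dual, and its dimension is
sign-matched.

\begin{proposition}\label{hyperbolic}
For every $W$, the representation $W\oplus W^*$ has a signed form, and
$W^{**}\cong W$.
\end{proposition}
\begin{proof}
By the definition of $W^*$, the pairing $c(x+\xi,y+\eta)=\xi(y)$ satisfies
(\ref{form}). The form $c+c^{\top}$ takes the value $\xi(y)+e_i\eta(x)$. So it is
non-degenerate, and it identifies $W$ with the dual of $W^*$.
\end{proof}

It does not matter whether isomorphisms are required to preserve the forms:

\begin{proposition}\label{isometry}
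Any two signed forms $b,b'$ on $V$ differ by an automorphism of $V$.
\end{proposition}
\begin{proof}
Write $b'(x,y)=b(ux,y)$ with $u\in{\rm Aut}(V)$. Since both forms are fixed by
$\top$, we have $b(ux,y)=b(x,uy)$. Over our field an invertible operator $u$ has a
square root $v$ which is a polynomial in $u$. Then $v\in{\rm Aut}(V)$ and
$b(vx,vy)=b(v^2x,y)=b'(x,y)$.
\end{proof}

\section{Indecomposable symmetric representations.}

For an indecomposable representation $W$ of $\widetilde{Q}$ set
$$
\overline{W}=W\ \text{ if $W$ has a signed form},\qquad
\overline{W}=W\oplus W^*\ \text{ otherwise}.
$$
Since $W^{**}\cong W$, we have $\overline{W^*}\cong\overline{W}$.

\begin{lemma}\label{structure}
Up to isomorphism, the indecomposable symmetric representations are exactly the
representations $\overline{W}$.
\end{lemma}
\begin{proof}
If $W\oplus W^*$ is a sum of two non-zero symmetric representations, then one of
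them is isomorphic to $W$ by Krull--Schmidt. Hence every $\overline{W}$ is
indecomposable symmetric.

Conversely, let $(V,b)$ be indecomposable symmetric, and let $J:V\to V^*$
correspond to $b$. If $b$ is non-degenerate on a subrepresentation $U\neq0$, then
$V$ is the orthogonal sum of $U$ and the kernel of $V\to V^*\to U^*$, so $U=V$.
Write $V=W_1\oplus\cdots\oplus W_p$ with indecomposable summands, and let
$J_{\mu\nu}:W_{\nu}\to W_{\mu}^*$ be the blocks of $J$. If $p=1$, then
$V=\overline{W_1}$. Let $p>1$; then no $J_{\mu\mu}$ is injective.

By Fitting's lemma some term of
${\rm Id}_{W_1}=\sum_{\mu}(J^{-1})_{1\mu}J_{\mu1}$ is invertible. For this $\mu$
the map $J_{\mu1}$ is a split injection into an indecomposable, hence an
isomorphism. We may take $\mu=2$. As $b^{\top}=b$, the block $J_{12}$ is invertible
too. If $(x_1,x_2)$ lies in the kernel of the restriction of $b$ to
$W_1\oplus W_2$, then
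$$
J_{11}x_1+J_{12}x_2=0,\qquad J_{21}x_1+J_{22}x_2=0.
$$
So $x_1$ is fixed by the endomorphism $J_{21}^{-1}J_{22}J_{12}^{-1}J_{11}$ of
$W_1$, which is not injective and is therefore nilpotent. Thus $x_1=0$ and
$x_2=0$, and we get $V=W_1\oplus W_2\cong W_1\oplus W_1^*$. Finally, $W_1$ has no
signed form, since otherwise $V\cong W_1\oplus W_1$ would be decomposable. So
$V\cong\overline{W_1}$.
\end{proof}

The next lemma replaces all the calculations for real roots.

\begin{lemma}\label{parity}
If $W$ is indecomposable and $\alpha=\dim W$ is a real root, then
$\dim\overline{W}=\overline{\alpha}$.
\end{lemma}
\begin{proof}
If $\alpha\notin L$, then $W$ has no signed form and both sides equal
$\alpha+\pi\alpha$. For $\alpha\in L$ we must find a signed form on $W$.

In (\ref{tits}) the vertices $i,i^*$ contribute equal terms, and so do the arrows
$\varphi\neq\varphi^*$. Therefore
$$
1=q(\alpha)\equiv\sum_{i=i^*}\alpha_i\pmod 2 .
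$$
Hence $\alpha_i$ is odd for some $i=i^*$, and $e_i=1$ because $\alpha\in L$.

The indecomposables $W$ and $W^*$ both have dimension $\alpha$. By Kac's theorem
they are isomorphic, so $W$ has a non-degenerate form $b$. Let
$J,J_{\pm}:W\to W^*$ correspond to $b$ and $\frac12(b\pm b^{\top})$. The form
$b-b^{\top}$ is alternating on the odd-dimensional space $W(i)$, so $J_-$ is not
invertible. Since ${\rm Id}_W=J^{-1}J_++J^{-1}J_-$, Fitting's lemma shows that
$J_+$ is invertible. Thus $b+b^{\top}$ is a signed form.
\end{proof}

\section{Root systems.}

From now on $\Gamma$ is a connected Dynkin or extended Dynkin graph. We recall the
description of its roots \cite[Chapters 4, 5]{kac3}. The form $q$ is positive
semi-definite and vanishes exactly on its radical ${\bf Z}\delta$. Here $\delta$
is the minimal positive imaginary root, or $0$ in the Dynkin case; in both cases
$\pi\delta=\delta$. The real roots are the integer vectors with $q=1$, and the
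imaginary roots are the non-zero elements of ${\bf Z}\delta$. Every root is
positive or negative. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with
$\langle\alpha,\alpha\rangle=q(\alpha)$, let $\varepsilon_i$ be the simple roots,
and let $r_i\alpha=\alpha-2\langle\alpha,\varepsilon_i\rangle\varepsilon_i$.

The diagram $\Gamma_{\pi,\sigma}$ of \cite{sh} has a vertex for each orbit
$\{i,i^*\}$ and an edge for each pair $\{\varphi,\varphi^*\}$. The edge is simple
if both its ends are unsigned. Otherwise it is double, and points towards a $+$
vertex and away from a $-$ vertex. In the Cartan matrix $(a_{ij})$, a simple edge
contributes $(-1,-1)$ to $(a_{ij},a_{ji})$, and an edge $i\Rightarrow j$
contributes $(-1,-2)$.

The simple roots of $\Gamma_{\pi,\sigma}$ are identified with the vectors
$\beta_i=\overline{\varepsilon_i}$, one for each orbit, which form a basis of $L$.
For $i$ unsigned, $+$, or $-$, we have respectively
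$$
\beta_i=\varepsilon_i+\varepsilon_{i^*},\ \varepsilon_i,\ 2\varepsilon_i
\qquad\text{and}\qquad q(\beta_i)=2,\ 1,\ 4.
$$
An edge of $\Gamma_{\pi,\sigma}$ contributes $-2$ to
$\langle\beta_i,\beta_j\rangle$ if it has a $-$ end, and $-1$ otherwise. So
$a_{ij}=2\langle\beta_i,\beta_j\rangle/q(\beta_i)$, and the simple reflections of
$\Gamma_{\pi,\sigma}$ are the orthogonal reflections of $L$ in the $\beta_i$.

Put $s_i=r_i$ if $i=i^*$, and $s_i=r_ir_{i^*}=r_{i^*}r_i$ otherwise. On $L$ we have
$\langle\,\cdot\,,\varepsilon_i\rangle=\langle\,\cdot\,,\varepsilon_{i^*}\rangle$,
so $s_i$ restricts to the reflection in $\beta_i$. The group $G$ generated by the
$s_i$ therefore preserves $L$. It also commutes with $\pi$, whence
\begin{equation}\label{equivariant}
\overline{w\alpha}=w\overline{\alpha},\qquad w\in G.
\end{equation}
By definition, the real roots of $\Gamma_{\pi,\sigma}$ are the vectors $w\beta_i$,
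$w\in G$. As $q$ is positive semi-definite on $L$, the matrix $(a_{ij})$ is of
finite or affine type. For such a matrix the imaginary roots are the non-zero null
vectors of the root lattice \cite[Theorem~5.6]{kac3}, here the non-zero elements
of $L\cap{\bf Z}\delta$. We write $\Delta(\Gamma_{\pi,\sigma})_+$ for the set of
positive roots and $\Delta(\Gamma_{\pi,\sigma})_+^{re}$ for the real ones among
them.

\begin{lemma}\label{folding}
{\bf 1.} If $\alpha$ is a positive root of $\Gamma$ and
$\overline{\alpha}\notin{\bf Z}\delta$, then
$\overline{\alpha}\in\Delta(\Gamma_{\pi,\sigma})_+^{re}$.

{\bf 2.} For $\gamma\in\Delta(\Gamma_{\pi,\sigma})_+^{re}$, the roots $\alpha$ of
$\Gamma$ with $\overline{\alpha}=\gamma$ form one $\pi$-orbit. They are positive
and real.
\end{lemma}
\begin{proof}
No edge has both ends in $\{i,i^*\}$, so the only positive roots supported there
are $\varepsilon_i$ and $\varepsilon_{i^*}$.

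{\bf 1.} Use induction on the sum of the coordinates of $\overline{\alpha}$. This
vector is a non-negative combination of the $\beta_i$ and
$q(\overline{\alpha})>0$, so $\langle\overline{\alpha},\beta_i\rangle>0$ for some
$i$. If $\alpha$ is supported in $\{i,i^*\}$, then $\overline{\alpha}=\beta_i$.
Otherwise the root $s_i\alpha$ keeps a positive coordinate and so is positive. The
vector $\overline{s_i\alpha}=s_i\overline{\alpha}$ lies outside ${\bf Z}\delta$ and
is smaller than $\overline{\alpha}$. By induction it is a real root, and hence so
is $\overline{\alpha}$.

{\bf 2.} Let $\gamma=w\beta_i$. By (\ref{equivariant}), $\overline{\alpha}=\gamma$
means $\overline{w^{-1}\alpha}=\beta_i$. This holds exactly when the root
$w^{-1}\alpha$ is positive and supported in $\{i,i^*\}$, that is, when $\alpha$ is
$w\varepsilon_i$ or $w\varepsilon_{i^*}=\pi w\varepsilon_i$. These roots are real,
and they are positive because $\gamma$ is.
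\end{proof}

\begin{corollary}\label{real}
{\bf 1.} The dimension of every indecomposable symmetric representation lies in
$\Delta(\Gamma_{\pi,\sigma})_+$.

{\bf 2.} Every $\gamma\in\Delta(\Gamma_{\pi,\sigma})_+^{re}$ is the dimension of
exactly one indecomposable symmetric representation, up to isomorphism.
\end{corollary}
\begin{proof}
By Lemma~\ref{structure} we only have to consider the representations
$\overline{W}$. If $\dim\overline{W}\in{\bf Z}\delta$, then this vector, being
sign-matched, is an imaginary root of $\Gamma_{\pi,\sigma}$. If not, then
$\alpha=\dim W\notin{\bf Z}\delta$. So $\alpha$ is a real root, and
$\dim\overline{W}=\overline{\alpha}$ by Lemma~\ref{parity}. Now
Lemma~\ref{folding}.1 gives {\bf 1}. For {\bf 2}, take $\alpha$ as in
Lemma~\ref{folding}.2 and let $X$ be the indecomposable of dimension $\alpha$. By
what we have just seen and Kac's theorem, $\dim\overline{W}=\gamma$ if and only if
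$W\cong X$ or $W\cong X^*$. In both cases $\overline{W}\cong\overline{X}$.
\end{proof}

\begin{remark}
For the finite signed quivers $B_n$ and $C_n$ the graph $\Gamma$ is a path and
$\delta=0$. So Corollary~\ref{real} already contains \cite[Theorem~7.3]{sh}.
\end{remark}

\section{Signed quivers of tame type.}

Here are the six series. In each of them $n\geq2$ and the orientation of
$Q^{\sigma}$ is arbitrary.

$(a)$ $D_n^{(2)},C_n^{(1)},A_{2n}^{(2)}$: the path $1,2,\dots,n+1$, whose ends have
the signs $(+,+)$, $(-,-)$, $(-,+)$, respectively. Here $\Gamma$ is the cycle
$1,2,\dots,n+1,n^*,\dots,2^*$, and $\delta=(1,\dots,1)$.

$(b)$ $Z_n$: the unsigned path $1,2,\dots,n,1^*$, whose ends are twins. Here
$\Gamma$ is the cycle $1,\dots,n,1^*,\dots,n^*$, and $\delta=(1,\dots,1)$.

$(c)$ $B_n^{(1)},A_{2n-1}^{(2)}$: the path $3,\dots,n+1$ with two leaves $1,2$
attached to $3$; the vertex $n+1$ has the sign $+$, respectively $-$. Here $\Gamma$
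is $D_{2n}^{(1)}$, and $\delta$ equals $1$ at the leaves $1,2,1^*,2^*$ and $2$ at
the inner vertices.

In the notation of \cite{sh}, the diagram $\Gamma_{\pi,\sigma}$ is $A_{n-1}^{(1)}$
for $Z_n$, and otherwise it has the same name as the signed quiver.

\begin{theorem}[Shmelkin]\label{main}
For each signed quiver in $(a)$, $(b)$, $(c)$, a vector $\gamma$ is the dimension
of an indecomposable symmetric representation of $\widetilde{Q}$ if and only if
$\gamma\in\Delta(\Gamma_{\pi,\sigma})_+$. If
$\gamma\in\Delta(\Gamma_{\pi,\sigma})_+^{re}$, this representation is unique up to
an isomorphism preserving the signed form.
\end{theorem}

By Corollary~\ref{real} and Proposition~\ref{isometry}, only the following remains
to be proved.

\begin{proposition}\label{imaginary}
Every sign-matched vector $d\delta$, $d\geq1$, equals $\dim\overline{W}$ for some
indecomposable $W$.
\end{proposition}
\begin{proof}
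For $d=2m$ it suffices to find an indecomposable $W\not\cong W^*$ of dimension
$m\delta$. Let $E={\bf k}^m$ and let $N$ be a nilpotent Jordan block on $E$. Its
centralizer ${\bf k}[N]$ is a local algebra.

{\bf 1.} {\it $d=2m$, series $(a)$ and $(b)$.} Put $E$ at every vertex, $N$ on one
arrow $\psi$, and the identity on all other arrows. Then
${\rm End}(W)={\bf k}[N]$, so $W$ is indecomposable. As $\psi^*\neq\psi$, the map
$W^*(\psi)$ is invertible, while $W(\psi)$ is not. So $W\not\cong W^*$.

{\bf 2.} {\it $d=2m$, series $(c)$.} We use a standard quadruple of subspaces of
$E\oplus E$ (cf.\ \cite{gp}):
$$
U_1=E\oplus0,\quad U_2=\{(x,Nx)\},\quad U_{1^*}=0\oplus E,\quad U_{2^*}=\{(x,x)\}.
$$
Put $E\oplus E$ at the inner vertices, with identity maps between them. At a leaf
$l$ put $U_l$ with its inclusion if $l$ is a source, and $(E\oplus E)/U_l$ with the
projection if $l$ is a sink. An endomorphism of $W$ is an operator on $E\oplus E$
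preserving the four subspaces. Preserving $U_1,U_{1^*},U_{2^*}$ means that it has
the form $f\oplus f$, and preserving $U_2$ then means $fN=Nf$. So $W$ is
indecomposable.

In any representation a leaf determines a subspace at the adjacent vertex: the
image of its map if it is a source, the kernel if it is a sink. In $W$ the leaves
$1,2$ give $U_1,U_2$, which meet in $\ker N\oplus0\neq0$. In $W^*$ they give the
annihilators of $U_{1^*},U_{2^*}$, which meet in $0$ because
$U_{1^*}+U_{2^*}=E\oplus E$. So $W\not\cong W^*$.

{\bf 3.} {\it $d=2m+1$, series $(b)$ and $(c)$.} In $(b)$ let $T=\{1,\dots,n\}$, as
in \cite{sh}; in $(c)$ let $T$ consist of all vertices except $1^*,2^*$. Put
$\eta=\sum_{i\in T}\varepsilon_i$. Then $\pi\eta\neq\eta$ and $\eta+\pi\eta=\delta$.
Since $T$ spans a tree, $q(\eta)=1$. Hence $m\delta+\eta$ is a positive real root
outside $L$, and the indecomposable $W$ of this dimension has
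$\dim\overline{W}=d\delta$.

{\bf 4.} {\it $d$ odd, series $(a)$.} As $d\delta$ is sign-matched, all $e_i$ equal
$1$. Put $R={\bf k}[z]/(z^d)$ at every vertex. Let the two arrows $\psi,\psi^*$ at
the vertex $1$ act as multiplication by $1+z$, and the others as the identity. The
coefficient of $z^{d-1}$ in the product $xy$ is a non-degenerate symmetric pairing
on $R$ for which multiplications are self-adjoint. It is thus a signed form on $W$.

An endomorphism of $W$ acts by one operator $f$ at all vertices other than $1$, and
is determined by $f$. One of $\psi,\psi^*$ enters the vertex $1$ and the other
leaves it, so $f$ commutes with $(1+z)^2$. This element generates $R$ because
$2\neq0$ in ${\bf k}$. Hence ${\rm End}(W)$ embeds in the local algebra $R$. So $W$
is indecomposable, and $\overline{W}=W$ has dimension $d\delta$.

This proves the Proposition, and with it Theorem~\ref{main}.
\end{proof}

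\begin{remark}\label{gap}
For $(a)$ and $(c)$, the proof in \cite{sh} rests on Proposition~8.12 there. It
asserts that for a sign-matched root $\alpha$, either some indecomposable of
dimension $\alpha$ has a signed form, or some indecomposable of dimension
$\alpha/2$ has none. This fails for $A_3^{(2)}$ and $\alpha=\delta$, although the
theorem is unaffected. Indeed, $\delta/2$ is not integral. If $1,2$ are sources, a
symmetric representation of dimension $\delta$ consists of two vectors $v_1,v_2$ in
a symplectic plane and the covectors $b(v_1,\cdot)$, $b(v_2,\cdot)$. Any two
complementary lines whose union contains $v_1,v_2$ split it as a representation of
$\widetilde{Q}$. The root $\delta$ is supplied instead by case {\bf 3} above.
\end{remark}

\end{document}
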